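# Wavepacket Dynamics Beyond Gaussians: an extended potential formalism of arbitrary order

Claude

*Autonomous unpublished manuscript*

## Abstract

The semiquantal dynamics of Pattanayak and Schieve replaces a Gaussian wavepacket by a classical system in an extended potential, and gives expectation values with error $O(\hbar^2)$. We construct an extended potential system of every order $N$. In one dimension it consists of $N$ classical particles that move in the given potential and repel each other through the Calogero interaction $\hbar^2/(x_j-x_k)^2$. We prove that the error is $O(\hbar^N)$, which is optimal for $N$ particles. For a class of potentials with bounded curvature, a single trajectory reproduces the evolution of every quantum state as $N\to\infty$ at fixed $\hbar$. These convergence results extend to any dimension in a matrix form. For one-dimensional quartic potentials the system is integrable at every order. Finally, we show that the equilibrium of the particles in a single well gives the $n$th eigenvalue with error $O(\hbar^{N-n})$.

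## I. Introduction

One way to study the quantum-classical correspondence is to associate with a quantum system a classical system that has additional degrees of freedom. Pattanayak and Schieve [1] developed this idea for Gaussian wavepackets, building on the work of Heller [2] and on the time-dependent variational principle [3]. The center $x$ and width $\rho$ of the packet obey Hamilton's equations for

$$H_{ext}=\frac{p^2+\Pi^2}{2}+\frac{\hbar^2}{8\rho^2}+\sum_{m\ge0}\frac{\rho^{2m}}{2^m m!}V^{(2m)}(x).\tag{1.1}$$

They called this semiquantal dynamics, and its truncation at $m=1$ extended semiclassical dynamics. From it they obtained an approximate propagator and a quantization rule. They also suggested that larger classical systems of this kind should interpolate between classical and quantum mechanics.

The accuracy of the Gaussian systems has since been studied rigorously. Heller's equations give expectation values with error $O(\hbar)$. Ohsawa proved $O(\hbar^{3/2})$ for position and momentum in the truncated system [4]. Burkhard, Dörich, Hochbruck and Lasser proved $O(\hbar^2)$ for the variational system [5]; see [6] for a recent account. This is the best published order known to us for a Hamiltonian closure of this type.

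Higher orders, and even exponential accuracy, can be reached by expanding the wavefunction in a moving Hermite basis [7,8]. These are basis expansions, without the extended potential form. Non-Gaussian Hamiltonian closures have been proposed through trial functions [9] and through moments [10]. The closest work is that of Baytaş, Bojowald and Crowe [11]. They found canonical variables for the moments up to fourth order, using an ansatz with an inverse-square repulsion among three or five variables. We know of no error bounds for those closures. The interacting trajectories of Ref. [12] are a different construction, in which the particles sample the quantum state.

Here we truncate the *initial data* of Heisenberg's equations to finite matrices and leave the equations themselves unchanged. The result is a classical system with an extended potential at every order.

Several ingredients are known. Truncated matrix mechanics has been used numerically for stationary states [13], and the conserved commutator of a trace Hamiltonian appears in Ref. [14]. The reduction of matrices to Calogero particles is due to Kazhdan, Kostant and Sternberg [15]. Its relation to truncated oscillator matrices and Hermite zeros is also known [16]. Our contribution is to prove that this classical system approximates the quantum motion and spectrum of one particle in an anharmonic potential, with explicit rates.

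Section II derives the dynamics. Section III compares it with Gaussian dynamics and states the main error bound. Section IV proves the bound and extends it to arbitrary states and to polynomial potentials. Section V treats quantization, and the Appendix treats several dimensions.

## II. Extended potential dynamics of order $N$

Let $\hat H=\hat p^2/2+V(\hat x)$ and write $z=(x,p)$. Except where polynomials are mentioned, we assume

$$V(x)=V_0(x)+\int e^{ikx}\mu(dk).\tag{2.1}$$

Here $V_0$ is a real polynomial of degree at most two with $V_0''=\Omega$, the integral is real, and $|\mu|$ has finite moments of all orders. This includes a quadratic plus any Schwartz function or any smooth periodic function. Observables have the form

$$A(z)=A_0(z)+\int e^{i\kappa\cdot z}\nu(d\kappa),\tag{2.2}$$

where $A_0$ has degree at most one and $|\nu|$ has finite moments of all orders. We call $V$ or $A$ *analytic* if its measure has a finite exponential moment.

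For a pair of operators $Z=(X,P)$, we define $A(Z)$ by substitution in (2.2). For the Heisenberg operators $\hat z(t)$, this gives the Heisenberg evolution of the Weyl quantization of $A$.

Let $\psi$ be the normalized Gaussian with parameters $x_0,p_0,\rho,\Pi$. It is the vacuum of the operator $a$ defined by

$$\hat x=x_0+\rho(a+a^\dagger),\qquad \hat p=p_0+\Pi(a+a^\dagger)+\frac{i\hbar}{2\rho}(a^\dagger-a).\tag{2.3}$$

Thus $\hat z=z_0+\sqrt\hbar\,(\Gamma a^\dagger+\bar\Gamma a)$ with $\Gamma\in\mathbb C^2$. We keep $\Gamma$ fixed as $\hbar$ varies, so that $\rho$ and $\Pi$ scale as $\sqrt\hbar$. Let $\hat n=a^\dagger a$, and let $J$ project onto the levels $\hat n<N$.

The *dynamics of order $N$* is the flow on Hermitian $N\times N$ matrices generated by

$$H_N=\operatorname{tr}\left[\tfrac12P^2+V(X)\right].$$

Its equations and initial data are

$$\dot X=P,\qquad \dot P=-V'(X),\qquad Z(0)=J\hat zJ.\tag{2.4}$$

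We approximate the quantum expectation value of $A$ at time $t$ by $\langle\psi|A(Z(t))|\psi\rangle$.

We now reduce (2.4) to particles, following [15]. The commutator is conserved, since its derivative is $-[X,V'(X)]=0$. Hence at all times

$$[X,P]=i\hbar\,(1-Nvv^\dagger),\qquad v=|N-1\rangle.\tag{2.5}$$

Take an orthonormal eigenbasis $u_j$ of $X$, with eigenvalues $x_j$. The diagonal of (2.5) gives $|\langle u_j|v\rangle|^2=1/N$, and we fix the phases by $\langle u_j|v\rangle=N^{-1/2}$. The off-diagonal entries then show that the $x_j$ are distinct and that

$$X_{jk}=x_j\delta_{jk},\qquad P_{jj}=:p_j,\qquad P_{jk}=\frac{-i\hbar}{x_j-x_k}\quad(j\ne k).\tag{2.6}$$

Conversely, the matrices (2.6) satisfy (2.5) for any distinct $x_j$ and any $p_j$.

Define $M_{jk}=-i\hbar\langle u_j|\dot u_k\rangle$. In the moving basis, (2.4) reads

$$\dot X+\tfrac i\hbar[M,X]=P,\qquad \dot P+\tfrac i\hbar[M,P]=-V'(X).\tag{2.7}$$

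The off-diagonal part of the first equation and the phase convention give

$$M_{jk}=\frac{\hbar^2}{(x_j-x_k)^2}\quad(j\neq k),\qquad M_{jj}=-\sum_{k\ne j}M_{jk}.\tag{2.8}$$

The diagonal parts give $\dot x_j=p_j$ and $\dot p_j=-V'(x_j)+2\hbar^2\sum_{k\neq j}(x_j-x_k)^{-3}$. These are Hamilton's equations for

$$H_N=\sum_j\frac{p_j^2}{2}+V_N,\qquad V_N=\sum_jV(x_j)+\sum_{j<k}\frac{\hbar^2}{(x_j-x_k)^2}.\tag{2.9}$$

The state enters through the amplitudes $c_j=\langle u_j|\psi\rangle$, which obey

$$i\hbar\,\dot c_j=\hbar^2\sum_{k\ne j}\frac{c_k-c_j}{(x_j-x_k)^2}.\tag{2.10}$$

Let $\xi_1<\dots<\xi_N$ and $\omega_j$ be the nodes and weights of Gauss quadrature for the standard normal distribution. The $\xi_j$ are the eigenvalues of $J(a+a^\dagger)J$, so the initial data are

$$x_j=x_0+\rho\,\xi_j,\qquad p_j=p_0+\Pi\,\xi_j,\qquad c_j=(-1)^{N-j}\sqrt{\omega_j}.$$

We note the following features.

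1. The kinetic energy is Euclidean, and $V_N$ is an explicit extended potential. Only $V'$ is needed to integrate the motion.
2. The amplitudes do not act back on the particles. Equation (2.10) is linear and unitary, and $\langle A(\hat x)\rangle$ is approximated by $\sum_j|c_j|^2A(x_j)$.
3. The flow of $(x_j,p_j,c_j)$ is autonomous, so the propagator obeys the composition law exactly.
4. The particles never collide. If $V$ is confining, energy conservation keeps them bounded.

## III. Comparison with Gaussian dynamics

### A. The first two orders

For $N=1$, Eq. (2.9) is the classical Hamiltonian. For $N=2$, put $x_{1,2}=x\mp\rho$ and $p_{1,2}=p\mp\Pi$. Then

$$\tfrac12H_2=\frac{p^2+\Pi^2}{2}+\frac{\hbar^2}{8\rho^2}+\frac{V(x+\rho)+V(x-\rho)}{2},\tag{3.1}$$

and $|c_1|^2=|c_2|^2=1/2$ at all times. The barrier of Ref. [1] thus appears with its exact coefficient. The Hamiltonians (3.1) and (1.1) agree for cubic potentials and otherwise differ by $O(\rho^4)$. The two-point potential in (3.1) was proposed in Ref. [11].

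### B. Quartic potentials

The semiquantal double well was found to be chaotic [17], although the classical double well is regular. The present hierarchy does not have this defect.

A quartic with positive leading coefficient can be written as $V=\frac12g^2+\beta x+\mathrm{const}$, with $g$ quadratic. The matrices $L_\pm=P\pm ig(X)$ satisfy

$$\dot L_\pm=\pm\tfrac i2\,(g'L_\pm+L_\pm g')-\beta,\qquad g'=g'(X).$$

Therefore $R=L_+L_-+2\beta X$ obeys $\dot R=\frac i2[g',R]$, and the traces of its powers are conserved. The system (2.9) with quartic $V$ is in fact known to be Liouville integrable for every $N$ [18]. Section IV D shows that these integrable systems approximate the quantum double well to any prescribed order in $\hbar$.

### C. Accuracy

Put $L=|\Omega|+\int k^2|\mu|(dk)$, and fix $\lambda>\sqrt L$.

**Theorem 1.** *For each $m\ge2$ there is a constant $C_m$, depending only on $m,V,A,\Gamma$ and $\lambda$, such that for all $N\ge m$, $\hbar>0$, $z_0$ and $t$,*

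$$\Big|\langle\psi|A(Z(t))|\psi\rangle-\langle\psi|A(\hat z(t))|\psi\rangle\Big|\le C_mN^2\left(\frac{\hbar\,e^{2\lambda|t|}}{N}\right)^{m}.\tag{3.2}$$

*If $V$ and $A$ are analytic, one may take $C_m=(Cm)^{2m}$ with $C$ independent of $m$.*

The bound covers three regimes.

1. **Fixed $N$.** Taking $m=N$ gives the error $O\big((\hbar e^{2\lambda|t|})^N\big)$. On bounded time intervals, three particles already improve on the $O(\hbar^2)$ bound of Ref. [5]. The error tends to zero for $|t|\le\gamma\log(1/\hbar)$, for any $\gamma<1/2\lambda$.
2. **Fixed $\hbar$.** The error decays faster than every power of $1/N$.
3. **Analytic data.** Take $m=\min\{N,\lfloor b\,e^{-\lambda|t|}\sqrt{N/\hbar}\rfloor\}$ with $b=1/(C\sqrt e)$. If $m\geq 2$, the error is at most $N^2e^{-m}$. With $N\approx1/\hbar$ particles it is exponentially small in $1/\hbar$ at fixed $t$.

The order $\hbar^N$ is optimal for any scheme that represents the position distribution by $N$ weighted points. Given the points $x_j$ at $t=0$, consider $A(x)=\prod_j\sin^2(x-x_j)$. Its Fourier measure has total variation at most one and support in $[-2N,2N]$, whatever the points are. The scheme assigns it the value zero.

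For $\rho\le1$, a subset of $[x_0-\rho,x_0+\rho]$ of length at least $\rho$ lies at distance at least $\rho/2N$ from every set $x_j+\pi\mathbb Z$. On this subset $A\ge(\rho/\pi N)^{2N}$ and $|\psi|^2\ge1/5\rho$. The true expectation value is therefore at least $\frac15(\rho/\pi N)^{2N}$, which is of order $\hbar^N$.

## IV. Properties of the propagator

We now prove Theorem 1. The truncation changes the initial operators only on the levels $\hat n\ge N-1$. We first show that products of Heisenberg operators rarely carry $\psi$ to those levels. We then show that the nonlinear equations propagate this smallness.

The rescaling $t\to\lambda t$, $p\to p/\lambda$, $V\to V/\lambda^2$, $\hbar\to\hbar/\lambda$ lets us assume $\lambda=1$ and $L<1$. Fix $N\ge m\ge2$ and $T\ge0$. All times lie in $[-T,T]$. We write the estimates for $t\ge0$, since those for $t\le0$ are the same.

Define $w(r)=(1+\eta r)^m$, or $w(r)=e^{\eta r}$ in the analytic case. In both cases $w(r+s)\le w(r)w(s)$. Choose $\eta\in(0,1]$ so small that

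$$|\Omega|+\int k^2w(|k|)^2\,|\mu|(dk)\le1.\tag{4.1}$$

In the analytic case we also require $e^{3\eta|\cdot|}$ to be integrable for $|\mu|$ and $|\nu|$.

Constants $C$ never depend on $\hbar,N,T$ or $z_0$. In the analytic case they do not depend on $m$ either. For a pair $B=(B_x,B_p)$ we write $\|B\|=\|B_x\|+\|B_p\|$.

Identities involving unbounded operators are understood on Schwartz space. The Schrödinger group preserves this space because the derivatives of $V$ of order two and higher are bounded [19]. Since $V'-V_0'$ is bounded, variation of constants gives

$$\hat z(t)=S(t)\hat z+\hat r(t),\tag{4.2}$$

where $S(t)$ is the linear flow with force $-\Omega x$, and $\hat r(t)$ is bounded and strongly continuous.

### A. Occupation of high levels

A *word* $W$ is a finite product, possibly empty, with an associated length $|W|$:

$$W=e^{i\kappa_1\cdot\hat z(t_1)}\cdots e^{i\kappa_r\cdot\hat z(t_r)},\qquad |W|=\sum_l|\kappa_l|.$$

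Write $(n)_j=n(n-1)\cdots(n-j+1)$.

**Lemma.** *For every word $W$ and $1\le j\le m$,*

$$\big\|(\hat n)_j^{1/2}W\psi\big\|\le\Lambda_m\,(\sqrt\hbar\,e^T)^j\,w(|W|),\tag{4.3}$$

*where $\Lambda_m$ is independent of $\hbar,T,z_0$ and $W$. In the analytic case one may take $\Lambda_m=(Cm)^m$.*

*Proof.* We identify commutators with derivatives under phase space translations, as in Ref. [20]. Let $D(\zeta)$ be the Weyl operator with $D^\dagger\hat zD=\hat z+\zeta$, and set

$$B(t,\zeta)=D^\dagger\hat z(t)D-\hat z(t).$$

By (4.2), $B$ is bounded, self-adjoint and strongly continuous in $t$. Heisenberg's equations give

$$B(t)=\zeta+\int_0^t\big(B_p(s),\,-G_s(B_x(s))\big)\,ds,\tag{4.4}$$

$$G_s(B_x)=\Omega B_x+\int ik\left[e^{ik(\hat x(s)+B_x)}-e^{ik\hat x(s)}\right]\mu(dk).$$

For self-adjoint $O$ and bounded $E$, the Dyson series shows that $E\mapsto e^{i(O+E)}$ is entire. Its derivatives of every order have norm at most $1$ when $E$ is self-adjoint, and at most $e^{\|E\|}$ in general. On self-adjoint arguments we therefore have $\|G_s'\|\le L<1$, and each higher derivative of $G_s$ is bounded by a moment of $|\mu|$.

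It follows that the right side of (4.4) is a smooth uniform contraction in the norm $\sup_te^{-2|t|}\|B(t)\|$. Its fixed point $B$ is thus smooth in $\zeta$ in operator norm.

Let $b_j(t)$ be the largest norm of a partial derivative of $B(t,\zeta)$ of order $j$. Differentiating (4.4) gives $b_1(t)\le1+\int_0^tb_1$, so $b_1\le e^t$. For $j\ge2$, the chain rule and induction give

$$b_j(t)\le\int_0^t\big(b_j(s)+Ce^{js}\big)\,ds,$$

and hence $b_j(t)\le Ce^{jt}$.

The translated word is

$$W(\zeta)=D^\dagger WD=\prod_le^{i\kappa_l\cdot(\hat z(t_l)+B(t_l,\zeta))}.$$

A derivative of order $j$ is a sum over partitions of the differentiations into blocks, with each block assigned to one factor. A block of size $i$ assigned to factor $l$ contributes at most $|\kappa_l|\,b_i(t_l)$. Summing over the assignments gives

$$\|\partial_\zeta^\alpha W(0)\|\le Ce^{jT}(1+|W|)^j\le Ce^{jT}w(|W|),\qquad|\alpha|=j.\tag{4.5}$$

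In the analytic case, (4.1) shows that $G_s$ has Lipschitz constant at most one on the complex ball $\|B_x\|\le\eta$. Take complex $\zeta$ with $\|\zeta\|\le\eta e^{-T}$. The Picard iterates of (4.4), starting from zero, satisfy $\|B(t)\|\le\|\zeta\|e^{|t|}\le\eta$ and converge uniformly. So $W(\zeta)$ is holomorphic there, with $\|W(\zeta)\|\le e^{\eta|W|}$. Cauchy's inequalities replace (4.5) by

$$\|\partial^\alpha_\zeta W(0)\|\le j!\,(Ce^T)^j\,w(|W|).$$

Finally, $\partial_{\zeta_x}W(0)=\frac i\hbar[\hat p,W]$ and $\partial_{\zeta_p}W(0)=-\frac i\hbar[\hat x,W]$. By (2.3), this gives $[a,W]=\sqrt\hbar\,\Gamma\cdot\partial_\zeta W(0)$. Since $a\psi=0$, iteration yields

$$a^jW\psi=\hbar^{j/2}\big[(\Gamma\cdot\partial_\zeta)^jW\big](0)\,\psi.\tag{4.6}$$

The lemma follows from $\|a^j\varphi\|=\|(\hat n)_j^{1/2}\varphi\|$. ∎

### B. Propagation of the error

Let $K=1-J$. Extend $Z(t)$ to the whole Hilbert space by letting it act on the range of $K$ as the scalar classical trajectory starting from $z_0$. Then $Z(t)$ and $\hat z(t)$ solve the same operator equations on the same space.

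Put $\Delta(t)=Z(t)-\hat z(t)$. For $\sigma=x,p$ define

$$f_\sigma(t)=\sup_W\frac{\|\Delta_\sigma(t)W\psi\|}{w(|W|)},\qquad F_\sigma(t)=\sup_{W,W'}\frac{|\langle W'\psi|\Delta_\sigma(t)|W\psi\rangle|}{w(|W|)\,w(|W'|)}.$$

Let $f=f_x+f_p$ and $F=F_x+F_p$. These functions are bounded on $[-T,T]$, by (4.2) and the case $j=1$ of the lemma. They are lower semicontinuous, hence measurable.

*The initial error.* Each component of $-\Delta(0)$ has the form $Ky+JyK$, where $y$ is a component of $\hat z-z_0$. The operator $y$ changes $\hat n$ by one, and $\|y\varphi\|\le C\sqrt\hbar\,\|(\hat n+1)^{1/2}\varphi\|$. With

$$s(\varphi)=\sqrt\hbar\,\big\|(\hat n+1)^{1/2}\mathbf 1_{\hat n\ge N-1}\varphi\big\|,$$

we obtain

$$\|\Delta_\sigma(0)\varphi\|\le Cs(\varphi),\qquad|\langle\varphi'|\Delta_\sigma(0)|\varphi\rangle|\le C\big(\|K\varphi'\|\,s(\varphi)+s(\varphi')\,\|K\varphi\|\big).$$

The ratio $(n)_{m-1}/(n+1)$ is increasing for $n\ge m-1$. Therefore

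$$n+1\le\frac{N^2\,(n)_{m-1}}{(N)_m}\quad(n\ge N-1),\qquad 1\le\frac{(n)_m}{(N)_m}\quad(n\ge N).$$

Also $(N)_m\ge(N!)^{m/N}\ge(N/3)^m$. Set

$$\delta=\Lambda_mN\left(\frac{3\hbar e^{2T}}{N}\right)^{m/2}.$$

The lemma with $j=m-1$ gives $s(W\psi)\le\delta e^{-T}w(|W|)$. With $j=m$ it gives $\|KW\psi\|\le\delta\,w(|W|)$. Hence

$$f(0)\le C\delta e^{-T},\qquad F(0)\le C\delta^2e^{-T}.\tag{4.7}$$

*The evolution.* At any fixed time, Duhamel's formula reads

$$e^{i\kappa\cdot Z}-e^{i\kappa\cdot\hat z}=i\int_0^1e^{is\kappa\cdot Z}\,(\kappa\cdot\Delta)\,e^{i(1-s)\kappa\cdot\hat z}\,ds.\tag{4.8}$$

The left factor in the integrand is unitary. The right factor lengthens a word by at most $|\kappa|$. Therefore

$$\big\|(e^{i\kappa\cdot Z}-e^{i\kappa\cdot\hat z})W\psi\big\|\le|\kappa|\,w(|\kappa|)\,w(|W|)\,f.\tag{4.9}$$

Next take the matrix element of (4.8) between $W'\psi$ and $W\psi$. Replace the vector $e^{-is\kappa\cdot Z}W'\psi$ by $e^{-is\kappa\cdot\hat z}W'\psi$, and bound the difference with (4.9). This gives

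$$\big|\langle W'\psi|e^{i\kappa\cdot Z}-e^{i\kappa\cdot\hat z}|W\psi\rangle\big|\le w(|\kappa|)^2\,w(|W|)\,w(|W'|)\,\big(|\kappa|F+|\kappa|^2f^2\big).\tag{4.10}$$

For $\kappa=(k,0)$, both inequalities hold with $f_x,F_x$ in place of $f,F$.

The difference $\Delta$ satisfies

$$\dot\Delta_x=\Delta_p,\qquad\dot\Delta_p=-\Omega\Delta_x-\int ik\,\big(e^{ikX}-e^{ik\hat x(t)}\big)\,\mu(dk).$$

Integrate in time and use (4.9), (4.10) and (4.1). The result is

$$f(t)\le f(0)+\int_0^tf\,ds,\qquad F(t)\le F(0)+\int_0^t(F+Cf^2)\,ds.$$

Gronwall's inequality and (4.7) give

$$f(t)\le C\delta e^{t-T},\qquad F(t)\le C\delta^2\big(e^{t-T}+e^{2(t-T)}\big).\tag{4.11}$$

Now take $W=W'=1$ and $T=|t|$. The linear part of $A$ contributes at most $CF$ to the error. The Fourier part contributes at most $C(F+f^2)$, by (4.10). The total is at most $C\delta^2$, which proves Theorem 1, including the analytic case. ∎

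### C. Arbitrary states

The propagator of Ref. [1] transports a distribution on the Gaussian phase space, so a general state requires infinitely many trajectories. Here one trajectory serves for all states, and the limit is exact.

**Theorem 2.** *Fix $\hbar$ and the reference Gaussian $\psi$. For every $\varphi\in L^2$, all times $t_1,\dots,t_r$, and all observables (2.2) with no linear part,*

$$\lim_{N\to\infty}\langle J\varphi|A_1(Z(t_1))\cdots A_r(Z(t_r))|J\varphi\rangle=\langle\varphi|A_1(\hat z(t_1))\cdots A_r(\hat z(t_r))|\varphi\rangle.$$

*Proof.* Take $m=3$ and $T=\max|t_l|$, so that $\delta\to0$ as $N\to\infty$. By (4.9) and (4.11), $A_l(Z(t_l))W\psi\to A_l(\hat z(t_l))W\psi$ for every word $W$.

The vectors $W\psi$ include all phase space translates of $\psi$, which span a dense subspace. The operators $A_l(Z(t_l))$ are bounded uniformly in $N$. They therefore converge strongly, and so do their products. Finally, $J\varphi\to\varphi$. ∎

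The projector onto a Gaussian has a Gaussian Weyl symbol. Theorem 2 therefore recovers the exact extended $Q$-function of Ref. [1] at every point. In particle form, one solves (2.9) once and then solves (2.10) with $c_j(0)=\langle u_j(0)|\varphi\rangle$.

### D. Polynomial potentials

**Corollary.** *Let $V$ be a polynomial bounded below. Fix $N\ge2$, $T$, $z_0$, $\Gamma$ and $A$. Then the left side of (3.2) is $O(\hbar^N)$ as $\hbar\to0$, uniformly for $|t|\le T$.*

*Proof.* Suppose the classical trajectory stays in $|x|\le r$ for $|t|\le T$. Choose $\tilde V\in C_c^\infty$ equal to $V$ on $|x|\le r+2$. Theorem 1 applies to $\tilde V$.

The matrix force $\tilde V'(X)$ is Lipschitz in operator norm, and $Z(0)-z_0=O(\sqrt\hbar)$. Thus the matrix solution for $\tilde V$ stays within $O(\sqrt\hbar)$ of the classical trajectory. For small $\hbar$ we have $\|X(t)\|\le r+1$, so the matrix solutions for $V$ and $\tilde V$ coincide.

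Let $\tilde\psi(t)$ be the Schrödinger solution for $\tilde V$. Pass to the variable $\xi=(x-x(t))/\sqrt\hbar$ and remove the classical momentum and action. The resulting function solves $i\partial_tu=-\frac12\partial_\xi^2u+V_\hbar u$, where

$$V_\hbar=\hbar^{-1}\left[\tilde V(x(t)+\sqrt\hbar\,\xi)-\tilde V(x(t))-\sqrt\hbar\,\xi\,\tilde V'(x(t))\right].$$

For $\hbar\le1$ we have $|\partial_\xi V_\hbar|\le C|\xi|$, and all higher derivatives are uniformly bounded. Commuting the equation with $\xi^\alpha\partial_\xi^\beta$ and applying Gronwall's inequality bounds every Schwartz seminorm of $u$, uniformly in $\hbar$.

Consequently $\|(V-\tilde V)\tilde\psi(t)\|=O(\hbar^\infty)$. By Duhamel's formula, the two Schrödinger solutions differ by $O(\hbar^\infty)$ in norm. This handles the bounded part of $A$.

It also handles the linear part, since $\|\hat z\psi(t)\|$ and $\|\hat z\tilde\psi(t)\|$ are uniformly bounded. The momentum bound follows from energy conservation, and the position bound follows by integrating in time. ∎

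## V. Quantization

Reference [1] obtains spectra from Fourier transforms in time and from invariant motions in the extended phase space. Both methods have counterparts here.

### A. Quantization using correlation functions

Let $V$ be of the form (2.1), and let $A$ have no linear part. For any integrable window $g(t)$, Theorem 2 and dominated convergence give

$$\int g(t)\,\langle J\varphi|A(Z(t))|J\varphi\rangle\,dt\;\longrightarrow\;\int g(t)\,\langle\varphi|A(\hat z(t))|\varphi\rangle\,dt.$$

The spectrum of Bohr frequencies, at any fixed resolution, therefore converges to the exact one as $N\to\infty$.

### B. Quantization from the equilibrium

Now let $V$ be of the form (2.1) or a polynomial. Assume that it has a unique global minimum, that this minimum is nondegenerate, and that $\liminf_{|x|\to\infty}V>\min V$. Normalize so that $V(0)=V'(0)=0$ and $V''(0)=1$. Under these assumptions, each eigenvalue $E_n$ has an asymptotic expansion as $\hbar\to0$, given by Rayleigh–Schrödinger perturbation theory [21].

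Put $\varepsilon=\sqrt\hbar$. Measure $X$ and $P$ in units of $\varepsilon$, and energies in units of $\hbar$. The extended potential becomes

$$\sum_j\varepsilon^{-2}V(\varepsilon x_j)+\sum_{j<k}(x_j-x_k)^{-2},$$

which is smooth at $\varepsilon=0$.

At $\varepsilon=0$, the truncated ground state data of the oscillator evolve by conjugation with $e^{i\hat nt}$. The particles are then at rest at $x_j=\xi_j/\sqrt2$, and $M$ has the simple eigenvalues $n-N+1$, for $0\le n<N$. The Hessian of the extended potential is positive definite there. The implicit function theorem gives a smooth family of equilibria for small $\varepsilon$.

At this equilibrium, let $\theta_0<\dots<\theta_{N-1}$ be the eigenvalues of $M$, with real normalized eigenvectors $\phi_n$. By (2.8), $M\le0$ and $\phi_{N-1}=v$. In the original units, define

$$E_n^{(N)}=\langle\phi_n|\tfrac12P^2+V(X)|\phi_n\rangle.$$

**Theorem 3.** *For fixed $N$ and $0\le n\le N-2$, in the original units,*

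$$E_n^{(N)}=E_n+O(\hbar^{N-n}),\qquad\theta_{n+1}-\theta_n=E_{n+1}-E_n+O(\hbar^{N-n}).$$

For the ground state, the rule of Ref. [1] reduces to the Gaussian variational estimate, whose error is of order $\hbar^2$ when $V'''(0)\ne0$. Theorem 3 gives $\hbar^N$.

*Proof.* We use the scaled units and the basis $\phi_n$, and compare Taylor series in $\varepsilon$. At equilibrium, (2.7) gives $P=i[M,X]$ and

$$\big[(\theta_m-\theta_n)^2-1\big]X_{nm}=\sum_{j\ge2}\frac{V^{(j+1)}(0)}{j!}\,\varepsilon^{j-1}(X^j)_{nm}.\tag{5.1}$$

Summing the diagonal entries of (2.5) over the levels $0,\dots,n$ gives

$$\sum_{l\le n<m}(\theta_m-\theta_l)X_{lm}^2=\frac{n+1}{2},\qquad n\le N-2.\tag{5.2}$$

Let $e_n$ and $Y_{nm}$ be the formal Rayleigh–Schrödinger series for the scaled energies and position matrix elements. Each Taylor coefficient of $Y$ is a banded matrix. These series satisfy (5.1) and (5.2) with no upper limit on the indices. Choosing the signs of the eigenvectors suitably, we have $X_{nm}=Y_{nm}$ at $\varepsilon=0$ for $n,m<N$, with $X_{n,n+1}=\sqrt{(n+1)/2}$.

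Induction on the power of $\varepsilon$ in (5.1) shows that

$$\varepsilon X_{nm},\ \varepsilon Y_{nm}=O(\varepsilon^{|n-m|}).\tag{5.3}$$

Indeed, if the coefficients of order $r'<r$ have bandwidth at most $r'+1$, then the right side has bandwidth at most $r+1$ at order $r$. The leading factor $(m-n)^2-1$ on the left is nonzero for $|m-n|\ge2$.

Extend $X$ by zeros, and put

$$\Delta=X-Y,\qquad d_n=(\theta_{n+1}-\theta_n)-(e_{n+1}-e_n)\quad(n\le N-2).$$

We claim that

$$\Delta_{nm}=O(\varepsilon^{2N-n-m-1}),\qquad d_n=O(\varepsilon^{2N-2n-2}).\tag{5.4}$$

For $\max(n,m)\ge N$, the first estimate follows from (5.3). Multiplication on either side by $\varepsilon X$ or $\varepsilon Y$ preserves that estimate, because $|n-l|-l\ge-n$.

The claim holds for the coefficients of order zero. Suppose it holds for all coefficients of order below $r$. Subtract the two versions of (5.1) for $n\le m<N$, and examine order $r<2N-n-m-1$.

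- The right side is a sum of terms $(\varepsilon X)^a\Delta(\varepsilon Y)^b$ with $a+b\ge1$. These involve only lower coefficients of $\Delta$, so they contribute nothing.
- On the left, the term $[(e_m-e_n)^2-1]\Delta_{nm}$ contributes $[(m-n)^2-1]\Delta^{(r)}_{nm}$.
- The remaining term on the left is $X_{nm}(d_n+\dots+d_{m-1})$ times a regular series. It vanishes for $m=n$. For $m\ge n+2$ it involves only lower coefficients of the $d_l$, and it is $O(\varepsilon^{m-n-1}\varepsilon^{2N-2m})$, so it contributes nothing. For $m=n+1$ it contributes $2X^{(0)}_{n,n+1}d_n^{(r)}$.

Thus $\Delta^{(r)}_{nm}=0$ for $m\ne n+1$, and $d_n^{(r)}=0$, in the ranges required by (5.4).

Next subtract the two versions of (5.2), at order $r<2N-2n-2$. Every term with $m-l\ge2$ involves only lower coefficients and differs by $O(\varepsilon^{2N-2l-2})$, so it contributes nothing. This includes the terms with $m\ge N$, by (5.3). The only other term has $(l,m)=(n,n+1)$, and it gives $\Delta^{(r)}_{n,n+1}=0$. This proves (5.4).

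Finally, the scaled energy is

$$\tfrac12\sum_m(\theta_m-\theta_n)^2X_{nm}^2+\varepsilon^{-2}V(\varepsilon X)_{nn},$$

and $e_n$ is given by the same expression in the exact series. By (5.3) and (5.4), the kinetic terms differ by $O(\varepsilon^{2N-2n-2})$. The potential terms differ by a sum of entries $\varepsilon^{-1}[(\varepsilon X)^a\Delta(\varepsilon Y)^b]_{nn}$, which have the same order. Multiplying by $\hbar$ and using [21] proves both assertions. ∎

### C. An example

Take $V=x^2/2+gx^4$ with $g>0$, and $N=3$. The equilibrium is $(-q,0,q)$, where

$$q+4gq^3=\frac{9\hbar^2}{4q^3},\qquad\text{so}\qquad q^2=\tfrac32\hbar\,(1-3g\hbar)+O(\hbar^3).$$

The eigenvalues of $M$ are $-3\hbar^2/q^2$, $-3\hbar^2/2q^2$ and $0$, and $\phi_0=(1,-2,1)/\sqrt6$. Hence

$$\theta_1-\theta_0=\hbar+3g\hbar^2+O(\hbar^3),$$

$$E_0^{(3)}=\frac{3\hbar^2}{8q^2}+\frac{V(q)}{3}=\frac\hbar2+\frac34g\hbar^2+O(\hbar^3).$$

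Both agree with the perturbation series for the quartic oscillator to the stated order.

## VI. Summary

We have constructed a sequence of extended potential systems that begins with classical mechanics, passes through a system on the semiquantal phase space, and converges to quantum mechanics. The system of order $N$ gives expectation values with error $O(\hbar^N)$, compared with $O(\hbar^2)$ for variational Gaussians. One trajectory propagates all states, and the equilibrium gives the low-lying levels to any prescribed order.

The results have limits. The construction is not variational, so the approximate levels need not be upper bounds. It yields expectation values and correlation functions, but not the overall phase of the wavefunction. Convergence at fixed $\hbar$ is proved for the class (2.1) only. We have not proved it for quartic potentials, nor for the equilibrium levels of Section V B.

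## Appendix: Generalization to $d$ dimensions

Let $\psi$ be any Gaussian in $d$ dimensions, with correlations allowed. It is the vacuum of operators $a_1,\dots,a_d$, and

$$\hat z=z_0+\sqrt\hbar\,(\Gamma a^\dagger+\bar\Gamma a),$$

where $\Gamma$ is a fixed complex $2d\times d$ matrix. Let $\hat n=\sum_la_l^\dagger a_l$. The projector $J$ onto $\hat n<N$ has rank $\binom{N+d-1}{d}$.

Take $V$ and $A$ as in (2.1) and (2.2), with $k\in\mathbb R^d$, $\kappa\in\mathbb R^{2d}$, and $\Omega$ the Hessian of $V_0$. For Hermitian matrices $X=(X_1,\dots,X_d)$, define $V(X)$ by substituting $k\cdot X$ in the exponent and symmetrizing polynomials.

By cyclicity of the trace, the gradient of $\operatorname{tr}e^{ik\cdot X}$ with respect to $X_l$ is $ik_le^{ik\cdot X}$. Thus

$$H_N=\operatorname{tr}\Big[\tfrac12\sum_lP_l^2+V(X)\Big]$$

generates $\dot X=P$ and $\dot P=-(\nabla V)(X)$. This is an extended potential system with Euclidean kinetic energy, although we do not reduce it to particles. The initial data are again $J\hat zJ$.

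Theorems 1 and 2 and the Corollary hold with $L=\|\Omega\|+\int|k|^2|\mu|(dk)$, and with constants that also depend on $d$. The proofs in Section IV need only the following changes.

1. **Norms.** For a $d$-tuple $B_x$ of operators, vectors or numbers, use $\|B_x\|=\sup_u\|u\cdot B_x\|$, where $u$ ranges over real unit vectors. Then $\|k\cdot B_x\|\le|k|\,\|B_x\|$ and $\|\Omega B_x\|\le\|\Omega\|\,\|B_x\|$. These are the properties used in (4.4) and (4.9)–(4.11).

2. **The lemma.** Equation (4.6) holds for each product $a_{l_1}\cdots a_{l_j}$, with the corresponding columns of $\Gamma$. The identity
$$\|(\hat n)_j^{1/2}\varphi\|^2=\sum_{l_1,\dots,l_j}\|a_{l_1}\cdots a_{l_j}\varphi\|^2$$
then gives (4.3), with an additional factor $C^j$.

3. **The initial error.** The operators $y=u\cdot(\hat x-x_0)$ and $y=u\cdot(\hat p-p_0)$ change $\hat n$ by one and obey the same bound as before. The proof of (4.7) is therefore unchanged.

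4. **Polynomial potentials.** If $\|X\|\le r+1$, then $\|e^{ik\cdot X}\|\le e^{(r+1)|\operatorname{Im}k|}$ for complex $k$. By the Paley–Wiener theorem, $f\mapsto f(X)$ is a distribution supported in the ball of radius $r+1$. On polynomials it gives the symmetrized products [22]. Hence $(\nabla\tilde V)(X)=(\nabla V)(X)$, as required in the Corollary.

In particular, the $O(\hbar^N)$ bound applies to the classically chaotic potential $\frac12x^2y^2+\beta(x^4+y^4)$, $\beta\ge0$, studied in Ref. [1].
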